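# Undamped and amplified photon oscillations in a strongly driven dissipative Rabi dimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harmonic driving of the qubits offers a way to control the photons in a Rabi dimer. Variational simulations have shown that driving one qubit slows the decay of the photon oscillations, but only partly offsets the loss caused by a sub-Ohmic phonon bath. Here the long-time dynamics is derived rigorously in the limit of strong driving of both qubits, at arbitrary qubit-photon and qubit-phonon coupling. On times proportional to the driving amplitude, equal drives leave the photon imbalance undamped, up to an explicit correction that is exponentially small for slow driving. To the same accuracy the total photon number grows linearly, without any resonance between the drive and the photons. If the tunneling rate is a multiple of the driving frequency, unequal drives can amplify the oscillation. The qubit polarizations are found in closed form. An explicit bound at finite driving amplitude also proves the suppression of damping reported for the bath-free dimer.

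## I. INTRODUCTION

The Rabi model [1] describes a two-level system coupled to one mode of light, and is the basic unit of circuit quantum electrodynamics (QED). Two such units joined by photon tunneling form a dimer. Photon self-trapping in a circuit QED dimer was predicted by Schmidt *et al.* [2] and observed by Raftery *et al.* [3]. Hwang *et al.* included the counter-rotating terms and found quasiequilibration of the photons [4]. Zheng *et al.* added a phonon bath [5].

Huang *et al.* drove one qubit of this dimer harmonically and simulated the dynamics with the multiple Davydov D₂ *Ansatz* [6]. Without the bath, the drive slowed the damping of the photon oscillations and created photons when resonant with them. With a sub-Ohmic bath the photon number fell, and strong driving compensated only part of the loss. Later simulations treated Landau-Zener transitions with a single phonon mode and one [7] or two [8] driven qubits. These studies leave open whether harmonic driving can remove the damping in the presence of a continuous bath.

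Related effects are known for one qubit. Berns *et al.* described a strongly driven, strongly dephased qubit by golden-rule rates that fall inversely with the amplitude [9]. Such rate descriptions are akin to the noninteracting-blip approximation [10]. Werlang *et al.* found linear photon production in a Rabi model with Markovian dephasing [11], and Beaudoin *et al.* showed that a zero-temperature bath alone cannot cause it [12].

Rigorous results cover other regimes. Davies derived master equations at weak bath coupling [13]. Könenberg *et al.* reached arbitrary coupling for an undriven spin in an infrared-regular bath [14]. Burgarth *et al.* bounded averaging errors through integration by parts [15], and the method now extends to unbounded Hamiltonians [16]. Recent error bounds for spin-boson models [17,18] assume mode frequencies bounded away from zero, which excludes a sub-Ohmic bath.

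In this work, we take the Hamiltonian of Ref. [6] and drive both qubits with large amplitudes $A_L$ and $A_R$. With controlled errors, we prove that the total photon number and the photon imbalance obey

$$N(t)\simeq N_0+\gamma t,\qquad Z(t)\simeq (N_0+\gamma_Z t)\cos 2Jt,\qquad \gamma=\frac{2g^2}{A_L}+\frac{2g^2}{A_R}.$$

The rate $\gamma_Z$ is generically zero and can be made positive. No trial state, mode truncation, rotating-wave approximation or Markov assumption is used. To our knowledge, this is the first rigorous long-time result for the driven dissipative dimer.

Section II introduces the model and an equation of motion. Photon dynamics is treated in Sec. III A and qubit dynamics in Sec. III B. Section IV concludes, and the Appendix derives the equation of motion.

## II. METHODOLOGY

### A. Hamiltonian of the hybrid system

With $\hbar=1$, the Hamiltonian is

$$H=\mathbf a^\dagger\mathsf h\,\mathbf a+\sum_{j=L,R}\Big[\frac{A_j}{2}\cos(\Omega t)\,\sigma_z^j-gX_j\sigma_x^j\Big]+\int_0^\infty\!\omega\, b_\omega^\dagger b_\omega\,d\omega+SB. \tag{1}$$

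Here $\mathbf a=(a_L,a_R)^{\mathsf T}$, $X_j=a_j+a_j^\dagger$, $S=\sigma_z^L+\sigma_z^R$ and $g>0$. The photon matrix is $\mathsf h=\omega_0-J\tau_x$ with $0<J<\omega_0$, and the Pauli matrices $\tau_{x,y,z}$ act on the resonator index.

For the bath, write $b(\chi)=\int\bar\chi(\omega)b_\omega\,d\omega$ and $\Phi(\chi)=b(\chi)+b(\chi)^\dagger$. Then $B=\Phi(\sqrt{\mathcal J})$, with spectral density

$$\mathcal J(\omega)=2\alpha\,\omega_c^{1-s}\omega^s e^{-\omega/\omega_c},\qquad 0<s<1. \tag{2}$$

The initial state is that of Ref. [6]. The left resonator is in a coherent state with mean photon number $N_0$, both qubits are down, and all other modes are empty.

We use the interaction picture with respect to the free photons, the free phonons and the drive. The state $\psi(t)$ then evolves under

$$H_I(t)=SB(t)-g\sum_{j}\sum_{\nu=\pm}e^{i\nu\theta_j(t)}X_j(t)\sigma_\nu^j,\qquad \theta_j(t)=\frac{A_j}{\Omega}\sin\Omega t. \tag{3}$$

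Here $\mathbf a(t)=e^{-i\mathsf ht}\mathbf a$, $B(t)=\Phi(\phi_t)$ and $\phi_t=e^{i\omega t}\sqrt{\mathcal J}$. Expectation values in $\psi(t)$ are written $\langle\cdot\rangle_t$.

### B. Bath correlations

The bath correlation function is

$$C(t)=\langle\phi_t,\phi_0\rangle=2\alpha\,\Gamma(1+s)\,\omega_c^2\,(1+i\omega_ct)^{-1-s}. \tag{4}$$

It is integrable, as are all its derivatives. The dephasing exponent of a qubit is

$$Q(\ell)=4\int_0^\infty\!\mathcal J(\omega)\frac{1-\cos\omega\ell}{\omega^2}d\omega=\frac{8\alpha\Gamma(s)}{1-s}\Big[\mathrm{Re}\,(1+i\omega_c\ell)^{1-s}-1\Big]. \tag{5}$$

The qubit levels cross once in each half period $I_k=[k\pi/\Omega,(k+1)\pi/\Omega]$, at its midpoint $t_k$. The coherence that survives between crossings is measured by

$$\eta=\sum_{n\ge1}e^{-Q(n\pi/\Omega)}. \tag{6}$$

For every $\alpha>0$ this sum is finite, and it is exponentially small in $(\omega_c/\Omega)^{1-s}$ as $\Omega\to0$.

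### C. The equation of motion

Put $A=\min(A_L,A_R)$, $\gamma_j=2g^2/A_j$ and $\gamma=\gamma_L+\gamma_R$. The *strong-driving limit* is $A\to\infty$ with $A_L/A_R$, $\alpha>0$ and all other parameters fixed. Error terms are uniform for $0\le\gamma t\le\tau_0$, where $\tau_0$ is any fixed number. The letters $K$ and $c$ denote positive constants independent of $A$.

The $k$th crossing is described by

$$z^j_{k\nu}=g\int_{I_k}e^{i\nu\theta_j(t)}dt,\qquad f_{k\nu}=\sum_jz^j_{k\nu}X_j(t_k)\sigma_\nu^j. \tag{7}$$

The numbers $z^j_{k\nu}$ have period two in $k$. Their modulus $|z^j|$ is independent of $k$ and $\nu$, and stationary phase gives $|z^j|^2=\pi\gamma_j/\Omega+O(A^{-3/2})$.

Let $\epsilon=\sum_j|z^j|^2$ and $\hat N=\mathbf a^\dagger\mathbf a$. Since $X_L^2+X_R^2\le4(\hat N+1)$, the Cauchy-Schwarz inequality gives

$$\sum_\nu\|f_{k\nu}\psi\|^2\le4\epsilon\,\langle\psi|\hat N+1|\psi\rangle. \tag{8}$$

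An operator $O$ on the qubits and photons is called *admissible* if it commutes with $S$, changes $\hat N$ by at most two, and satisfies $\|O(\hat N+1)^{-p}\|\le K$ for some fixed $p$. Let $T$ be the least multiple of $\pi/\Omega$ above $A^{1/20}$, and set $u_k=k\pi/\Omega-T$.

**Proposition 1.** *In the strong-driving limit, the following hold for admissible $O$.*

*(a) Every moment $\langle\hat N^p\rangle_t$ is bounded, and $\langle O\rangle_t$ changes by $o(1)$ over any interval of length at most $2T$.*

*(b) If $O$ is Hermitian and $u_k\ge0$, the change of $\langle O\rangle_t$ across $I_k$ is*

$$-\frac12\sum_\nu\big\langle[f_{k,-\nu},[f_{k\nu},O]]\big\rangle_{u_k}+\sum_j\frac{ig^2}{A_j}\,\mathrm{PV}\!\int_{I_k}\frac{\langle[X_j(t)^2\sigma_z^j,O]\rangle_{u_k}}{\cos\Omega t}\,dt+\mu_k+o(A^{-1}), \tag{9}$$

*where*

$$|\mu_k|\le4\eta\,\Big(\epsilon\,\langle\hat N+1\rangle_{u_k}\sum_\nu\big\|[f_{k\nu},O]\psi(u_k)\big\|^2\Big)^{1/2}. \tag{10}$$

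The three terms in Eq. (9) represent the kick at the crossing, the dispersive shift, and the memory of earlier crossings. The proof is given in the Appendix.

### D. Observables

The photon numbers are $N_j(t)=\langle a_j^\dagger(t)a_j(t)\rangle_t$. We follow their sum $N=N_L+N_R$, the imbalance $Z=N_L-N_R$, and the polarizations $\langle\sigma_z^j\rangle_t$.

Expressions quadratic in the $X_j(t)$ contain only the frequency zero and the frequencies $\pm\lambda$ with

$$\lambda\in\mathcal F=\{2J,\ 2\omega_0,\ 2\omega_0-2J,\ 2\omega_0+2J\}. \tag{11}$$

Oscillating terms will be removed with the following fact. Suppose $x_k$ is bounded, $x_{k+1}-x_k=o(1)$ uniformly, and $e^{i\varphi}\ne1$ is fixed. Summation by parts then gives

$$\frac1A\sum_{k\le KA}e^{ik\varphi}x_k=o(1). \tag{12}$$

By Proposition 1(a), this applies to $x_k=\langle O\rangle_{u_k}$ for any admissible $O$.

## III. RESULTS AND DISCUSSION

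### A. Photon dynamics

We begin with a bound that involves no limit. Its second case is the bath-free configuration of Ref. [6].

**Theorem 1.** *Suppose that either (i) both qubits are driven and $\alpha\ge0$, or (ii) $\alpha=A_R=0$, in which case $A$ stands for $A_L$. Let $A\ge\Omega$, and let $t\le n\pi/\Omega$ with $n$ an integer. Then*

$$\Big[\big(\sqrt{N_L}-\sqrt{N_0}\,|\cos Jt|\big)^2+\big(\sqrt{N_R}-\sqrt{N_0}\,|\sin Jt|\big)^2\Big]^{1/2}\le\big(\sqrt{N_0+1}+c_n\big)e^{4g^2n\Lambda}-\sqrt{N_0+1}, \tag{13}$$

*where $\Lambda=\ln(4A/\Omega)/(A\Omega)$, $\beta=\sqrt{C(0)}+4\int_0^\infty|\mathrm{Im}\,C|\,dt$, and*

$$c_n=\sqrt2\,gn\Big[\frac{4+\pi}{\sqrt{A\Omega}}+(\omega_0+J+2\beta)\Lambda\Big]+\frac{2g}{\omega_0-J}.$$

*The last term of $c_n$ may be dropped in case (i).*

*Proof.* In this proof, operators are in the full Heisenberg picture and norms are taken after acting on the initial state. The photon equation integrates to

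$$e^{i\mathsf ht}\mathbf a(t)-\mathbf a(0)=ig\int_0^te^{i\mathsf hr}\,(\sigma_x^L,\sigma_x^R)^{\mathsf T}(r)\,dr. \tag{14}$$

Let $\xi(t)$ be the norm of this two-component vector. It bounds the left side of Eq. (13), and $\sqrt{N+1}\le\sqrt{N_0+1}+\xi$. The bath field equals the free field plus $2\int_0^t\mathrm{Im}\,C(t-r)S(r)dr$, so its norm is at most $\beta$.

In each half period, the set $|\cos\Omega r|<\sqrt{\Omega/A}$ has length at most $\pi/\sqrt{A\Omega}$. There we bound the integrand by $\sqrt2$. Elsewhere we insert the qubit equation

$$A_j\cos(\Omega r)\,\sigma_x^j=\dot\sigma_y^j-2B\sigma_x^j-2gX_j\sigma_z^j$$

and integrate the $\dot\sigma_y^j$ term by parts.

On the two outer intervals of a half period, the boundary values and total variation of $W=1/(A|\cos\Omega r|)$ sum to at most $4/\sqrt{A\Omega}$. Its integral there is at most $\Lambda$. Setting $W=0$ on the inner set, we obtain

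$$\xi(t)\le c_n+4g^2\int_0^tW(r)\big[\sqrt{N_0+1}+\xi(r)\big]dr.$$

In case (ii) this argument is applied to the left qubit only. The operator $\sigma_x^R$ is then conserved and contributes at most $2g/(\omega_0-J)$ to Eq. (14). Gronwall's inequality gives Eq. (13). ∎

For large $A$ and $N_0$, the oscillation therefore survives while $t$ is small compared with both $A/[g^2\ln(A/\Omega)]$ and $\sqrt{N_0A/\Omega}/g$. The relative error does not grow with the photon number.

When the bath is present, the effect of driving a single qubit saturates.

**Proposition 2.** *Let $A_R=0$ and $A_L\to\infty$. On bounded time intervals, $N_L$ and $N_R$ converge to their values in the undriven model whose left qubit is decoupled from its resonator.*

*Proof.* Let $U_\infty$ be the propagator of Eq. (3) without the $j=L$ terms. Then

$$U_\infty^\dagger(t)\psi(t)-\psi(0)=ig\sum_\nu\int_0^te^{i\nu\theta_L(r)}\,U_\infty^\dagger(r)X_L(r)\sigma^L_\nu\psi(r)\,dr.$$

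By part 1 of the Appendix, the vector multiplying the phase and its derivative are bounded independently of $A_L$. The integral is therefore $O(A_L^{-1/2})$ by Eq. (A6). The photon moments are bounded by Eq. (A1), so the photon numbers converge. ∎

Any loss through the undriven qubit thus remains, however strong the drive. This is consistent with the partial compensation seen in Ref. [6]. Driving both qubits leads to our main result.

**Theorem 2.** *Assume that no element of $\mathcal F$ is an odd multiple of $\Omega$. In the strong-driving limit,*

$$|N(t)-N_0-\gamma t|\le\mathcal E(t)+o(1), \tag{15}$$

$$|Z(t)-(N_0+\gamma_Zt)\cos2Jt|\le\mathcal E(t)+o(1), \tag{16}$$

*where*

$$\mathcal E(t)=(N_0+1+\gamma t)\big(e^{8\eta\gamma t}-1\big),\qquad \gamma_Z=\begin{cases}(-1)^{J/\Omega}(\gamma_L-\gamma_R),&J/\Omega\in\mathbb Z,\\0,&\text{otherwise.}\end{cases} \tag{17}$$

*Proof.* Fix the final time $t$, and take $O=\hat N$ or $O=\mathbf a^\dagger(t)\tau_z\mathbf a(t)$. The initial values are $N_0$ and $N_0\cos2Jt$, and the final values are $N(t)$ and $Z(t)$. In both cases $O=\mathbf a^\dagger(t_k)\mathsf M\,\mathbf a(t_k)$, with

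$$\mathsf M=1\qquad\text{or}\qquad\mathsf M=\tau_z\cos2J(t-t_k)-\tau_y\sin2J(t-t_k).$$

We sum Eq. (9) over the $O(A)$ half periods before $t$. The initial interval of length $T$ and the last incomplete half period contribute $o(1)$, by Proposition 1(a).

*Kicks.* At time $t_k$, put $Y_j=[X_j,O]=(\mathsf M\mathbf a)_j-(\mathsf M\mathbf a)_j^\dagger$. Then $[X_{j'},Y_j]=-2\,\mathrm{Re}\,\mathsf M_{jj'}$, which vanishes for $j\ne j'$. Since $\sigma_+\sigma_-+\sigma_-\sigma_+=1$, the first term of Eq. (9) equals

$$-\frac12\sum_j|z^j|^2[X_j,Y_j]=\sum_j|z^j|^2\,\mathsf M_{jj}, \tag{18}$$

whatever the state. For $N$ these terms sum to $\gamma t+o(1)$. For $Z$ they sum to

$$\frac{\pi(\gamma_L-\gamma_R)}{\Omega}\sum_k\cos2J(t-t_k)+o(1).$$

The last sum is bounded unless $J/\Omega$ is an integer. In that case each of its terms equals $(-1)^{J/\Omega}\cos2Jt$.

*Dispersive shifts.* A Fourier component of $X_j^2$ with frequency $\lambda$ contributes $A^{-1}(-e^{i\pi\lambda/\Omega})^k$ times the mean of a fixed admissible operator. By assumption $-e^{i\pi\lambda/\Omega}\ne1$, so these terms sum to $o(1)$ by Eq. (12).

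*Memory.* Because $\mathsf M$ is unitary, the $iY_j$ are quadratures of two orthogonal modes. Equation (8) therefore also holds with $[f_{k\nu},O]$ in place of $f_{k\nu}$, and Eq. (10) gives $|\mu_k|\le8\eta\epsilon\langle\hat N+1\rangle_{u_k}$.

The left sides of Eqs. (15) and (16) are thus at most $E(t)+o(1)$, where $E(t)=8\eta\gamma\int_0^t[N(r)+1]dr$. In particular,

$$\dot E\le8\eta\gamma\,[N_0+1+\gamma t+E+o(1)].$$

Integrating gives $E\le\mathcal E+o(1)$. ∎

Equation (18) shows the mechanism. At a fast crossing, absorption and stimulated emission cancel, and only spontaneous emission remains. Net damping requires coherence between different crossings, and the bath destroys that coherence. The energy of the new photons comes from the drive, so there is no conflict with Ref. [12].

The rate $\gamma$ is independent of the bath parameters and of $\Omega$. Photon creation therefore needs no resonance. For any $\alpha>0$ and any $\tau_0$, slow driving makes $\mathcal E$ as small as desired. At fixed $N_0$, Theorem 2 reaches times of order $A$, whereas Theorem 1 reaches only $\sqrt A$.

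As an illustration, take parameters used in Ref. [6]: $\alpha=0.1$, $s=1/2$, $\omega_c=\omega_0$, $J=\Omega=0.05\,\omega_0$ and $N_0=20$. Then $\mathcal F/\Omega=\{2,40,38,42\}$, so the theorem applies. Equation (5) gives $Q(\pi/\Omega)\approx13.19$ and $Q(2\pi/\Omega)\approx19.7$, and $\eta<2\times10^{-6}$. Hence $\mathcal E<0.014$ up to $\gamma t=20$.

Over that time the photon number doubles to 40. With equal drives, the imbalance keeps its amplitude of 20. With $A_L=9A_R$, the amplitude rises to 36. In this case every crossing occurs when the photons are concentrated in the right resonator, whose qubit emits more.

### B. Qubit dynamics

The same equation of motion determines the polarizations. Define

$$D_\pm(t)=\cosh\big(\sqrt{\gamma_L\gamma_R}\,t\big)\pm\sqrt{\gamma_L/\gamma_R}\,\sinh\big(\sqrt{\gamma_L\gamma_R}\,t\big). \tag{19}$$

**Theorem 3.** *Assume that no element of $\mathcal F$ is an integer multiple of $\Omega$. In the strong-driving limit,*

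$$\Big|\langle\sigma_z^L\rangle_t+D_+^{-2}\exp\big[-N_0(1-D_-/D_+)\big]\Big|\le2\mathcal E(t)+o(1). \tag{20}$$

*The result for the right qubit follows by exchanging $L$ and $R$.*

*Proof.* For $O=\sigma_z^L\,q(\hat N)$, the operator in the kick term of Eq. (9) is

$$-\tfrac12\sigma_z^L\Big(|z^L|^2\{X_L,\{X_L,q\}\}+|z^R|^2[X_R,[X_R,q]]\Big),$$

plus cross terms whose photon factor is $[X_LX_R,q]+X_RqX_L-X_LqX_R$.

Expand in the normal modes $(a_L\pm a_R)/\sqrt2$. The zero-frequency part of $X_LX_R$ commutes with $\hat N$, and the zero-frequency parts of $X_RqX_L$ and $X_LqX_R$ are equal. The cross terms therefore have no zero-frequency part. For either $j$, the zero-frequency parts of $X_j^2$ and $X_jqX_j$ are $\hat N+1$ and $\frac12[(\hat N+2)q(\hat N+1)+\hat Nq(\hat N-1)]$.

To leading order, the nonoscillating kick is thus $(\pi/\Omega)\,\sigma_z^L\,\mathcal Lq$, where

$$\mathcal Lq(n)=-\gamma(n+1)q(n)+\frac{\gamma_R-\gamma_L}{2}\big[(n+2)q(n+1)+nq(n-1)\big]. \tag{21}$$

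With $x=D_-/D_+$, differentiation gives

$$\dot x=-\gamma x+\tfrac12(\gamma_R-\gamma_L)(1+x^2),\qquad -2\dot D_+/D_+=-\gamma+(\gamma_R-\gamma_L)x.$$

Hence $q_t(n)=D_+^{-2}x^n$ solves $\dot q=\mathcal Lq$, with $q_0=1$ and $|q_t|\le1$.

On $I_k$ we use $O_k=\sigma_z^L\,q_{t-t_k}(\hat N)$. By Proposition 1(a), the change from $O_k$ to $O_{k+1}$ cancels the nonoscillating kick in the mean, up to $o(A^{-1})$. The other kick terms and the dispersive terms carry phases $(\pm e^{i\pi\lambda/\Omega})^k$ whose base differs from one. They sum to $o(1)$ by Eq. (12).

Since $\|O_k\|\le1$ and $O_k$ commutes with $\hat N$, Eqs. (8) and (10) give $|\mu_k|\le16\eta\epsilon\langle\hat N+1\rangle_{u_k}$. These terms sum to at most $2\mathcal E+o(1)$. Finally, $\langle\sigma_z^Lq_t(\hat N)\rangle_0=-D_+^{-2}e^{-N_0(1-x)}$. ∎

For equal drives, both polarizations follow $-\exp[-\gamma t-N_0(1-e^{-\gamma t})]$. For unequal drives, qubit $j$ initially depolarizes at the rate $2\gamma_j(N_0+1)$, so the amplitudes set the interqubit asymmetry. The qubits lose their polarization within the time range of Theorem 2. The photon oscillation thus persists even though the qubits are not frozen.

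## IV. CONCLUSION

Earlier simulations showed that harmonic driving slows the decay of photon oscillations in a dissipative Rabi dimer [6]. We have proved that strong driving of both qubits removes this decay on the time scale $A/g^2$, up to a correction that is exponentially small for slow driving. Photon loss is replaced by linear growth, and a commensurate drive can amplify the oscillation. These results hold at any qubit-photon coupling and any nonzero qubit-phonon coupling. As shown at the end of the Appendix, they also hold at finite temperature.

Theorems 2 and 3 are asymptotic, and their $o(1)$ terms are not explicit. They describe weak kicks, $\epsilon N\ll1$, which for slow driving requires amplitudes well above the $10\,\omega_0$ simulated in Ref. [6]. Strong kicks, the excluded resonances, and direct leakage from the resonators remain to be treated.

## APPENDIX: DERIVATION OF THE EQUATION OF MOTION

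All times are $O(A)$. A quantity is called *negligible* if it is $O(A^{-n})$ for every $n$.

The Hamiltonian (3) is linear in the fields, with bounded coefficients. Its Dyson series therefore converges on the initial state, even after multiplication by any exponential of the total boson number. This justifies the operations with unbounded operators below.

### 1. A priori bounds

We use an exponential form of the standard pull-through identity. The vector $e^{b(\chi)}\psi(t)$ has initial value $\psi(0)$, and it evolves under Eq. (3) with $B(r)$ replaced by $B(r)+\langle\chi,\phi_r\rangle$. With $d=2\int_0^t|\langle\chi,\phi_r\rangle|dr$, Duhamel's formula gives

$$\|e^{b(\chi)}\psi(t)-\psi(t)\|\le e^d-1,\qquad\|(\hat N+1)^pe^{b(\chi)}\psi(t)\|\le K_p(1+t)^{2p}e^d. \tag{A1}$$

The second bound follows by induction on $2p$, because $[(\hat N+1)^p,X_j](\hat N+1)^{1/2-p}$ is bounded.

Let $\chi$ be a linear combination of vectors $\chi_1,\dots,\chi_n$, each equal to some $\phi_r$ or one of its time derivatives. For bounded coefficients, $d$ is bounded by Eq. (4). Cauchy's estimate in the coefficients then bounds $\|b(\chi_1)\cdots b(\chi_n)\psi(t)\|$. After normal ordering, every moment of $B$ and its derivatives is bounded, uniformly in all times and in the drive.

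### 2. The dressed frame

The propagator of $SB(t)$ is

$$U(t,u)=\exp\Big[-iS\int_u^tB(r)dr+i\vartheta(t,u)S^2\Big],$$

with $\vartheta$ real. It commutes with admissible operators. The state $\tilde\psi(t)=U^\dagger(t,0)\psi(t)$ evolves under

$$V(t)=-g\sum_{j,\nu}e^{i\nu\theta_j(t)}F^j_\nu(t),\qquad F_\nu^j(t)=X_j(t)\tilde\sigma_\nu^j(t),\qquad\tilde\sigma_\nu^j(t)=U^\dagger(t,0)\sigma_\nu^jU(t,0). \tag{A2}$$

Expectation values in $\tilde\psi(r)$ are written $\langle\!\langle\cdot\rangle\!\rangle_r$. The moment bounds for $B$ hold in this state too, because $U$ shifts $B$ and its derivatives by bounded multiples of $S$.

We need the functions

$$G(r_1,\dots,r_n)=\langle\!\langle[F(r_1),[\dots,[F(r_n),O]]]\rangle\!\rangle_r,\qquad1\le n\le4. \tag{A3}$$

Let $m$ bound these functions and the finitely many derivatives in $r_1,\dots,r_n$ used below, for all $r$ up to the time considered.

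Their structure follows from

$$\dot{\tilde\sigma}_\nu=2i\nu\Big[B(t)+2S\int_0^t\mathrm{Im}\,C(r)\,dr\Big]\tilde\sigma_\nu.$$

The commutator of $\tilde\sigma_\nu$ with $B(r)$, or with a derivative of $B(r)$, is a bounded multiple of $\tilde\sigma_\nu$. All bath fields can therefore be moved to the right. Each derivative of $G$ becomes a finite sum of terms $\langle\!\langle YRP\rangle\!\rangle_r$. Here $Y$ acts on the photons, $R$ is a bounded operator on the qubits and bath, and $P$ is a monomial in bath fields.

### 3. Loss of coherence between crossings

**Lemma.** *Let $u\le t'\le t$, $T\le t-u\le2T$, $\nu=\pm1$ and $\nu'\in\{0,\pm1\}$. Put*

$$h=2\nu\int_u^t\phi_r\,dr+2\nu'\int_u^{t'}\phi_r\,dr.$$

*Let $Y$ act on the qubits and photons, with $Y$ and $Y^\dagger$ bounded relative to a fixed power of $\hat N+1$. Then $\langle Ye^{i\Phi(h)}\rangle_u$ is negligible unless $\nu'=-\nu$ and $\ell=t-t'<T/2$. In that case it equals $e^{-Q_T(\ell)}\langle Yw\rangle_u$ up to a negligible term. Here $w$ is a unitary operator on the bath, and the function $Q_T$ satisfies*

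$$\eta_T=\sum_{1\le n<T\Omega/2\pi}e^{-Q_T(n\pi/\Omega)}\longrightarrow\eta.$$

*Proof.* With $\zeta_t=\phi_t/(i\omega)$ we have $h=2\nu\zeta_t+2\nu'\zeta_{t'}-2(\nu+\nu')\zeta_u$. Let $h_1$ consist of the first two terms if $\ell<T/2$, and of the first term otherwise.

Let $\rho(\omega)\in[0,1]$ be a fixed smooth function of $\omega\sqrt T$, equal to zero for $\omega\sqrt T\le1$ and to one for $\omega\sqrt T\ge2$. Repeated integration by parts in $\omega$ gives, for every $n$,

$$|\langle\rho\zeta_t,\phi_r\rangle|+|\langle\rho\zeta_t,\zeta_r\rangle|\le K_n\sqrt T\,\big(\sqrt T/|t-r|\big)^n. \tag{A4}$$

Set $\chi=\rho h_1$. The times in $h_1$ lie at least $T/2$ from $[0,u]$ and from the times in $h-h_1$. Hence $\int_0^u|\langle\chi,\phi_r\rangle|dr$ and $\langle\chi,h-h_1\rangle$ are negligible.

Normal ordering gives the identity

$$e^{i\Phi(h)}=e^{-\kappa}\,e^{ib(\chi)^\dagger}\,e^{i\Phi(h-\chi)}\,e^{ib(\chi)},\qquad\kappa=\tfrac12\big(\|h\|^2-\|h-\chi\|^2\big). \tag{A5}$$

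Up to a negligible term, $\kappa=\frac12\int(2\rho-\rho^2)|h_1|^2d\omega$. By Eq. (A1), the vectors $e^{\pm ib(\chi)}\psi(u)$ may be replaced by $\psi(u)$ with negligible error. The expectation is therefore $e^{-\kappa}\langle Yw\rangle_u$, with $w=e^{i\Phi(h-\chi)}$.

Outside the exceptional case, $\omega^2|h_1|^2/\mathcal J$ equals $4$ or $8(1+\cos\omega\ell)$. We restrict the integral to $2\le\omega\sqrt T\le4$ and use $\inf_{y\ge0}\int_2^4(1+\cos xy)dx>0$. This gives $\kappa\ge cT^{(1-s)/2}$, so the expectation is negligible.

In the exceptional case, $h=h_1$. Then $\kappa=Q_T(\ell)$, defined as the integral in Eq. (5) with the extra factor $2\rho-\rho^2$. It tends to $Q(\ell)$ for each $\ell$.

For $\ell\ge\pi/\Omega$, put $\ell_*=\min(\ell,\sqrt T)$ and restrict the integral to $2\le\omega\ell_*\le4$. Since $\inf_{y\ge1}\int_2^4(1-\cos xy)dx>0$, we get $Q_T(\ell)\ge c\,\ell_*^{1-s}$. The terms of $\eta_T$ with $\ell>\sqrt T$ have a negligible sum, and dominated convergence applies to the rest. ∎

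### 4. Oscillatory integrals

We use van der Corput's lemma [19]. If $|\theta''|\ge\lambda$ on an interval, then $|\int e^{i\theta}G|\le K\lambda^{-1/2}(\sup|G|+\int|G'|)$. If instead $\theta'$ is monotone and $|\theta'|\ge\lambda$, the factor is $K\lambda^{-1}$. On any subinterval of a half period this gives

$$\Big|\int e^{\pm i\theta_j}G\,dt\Big|\le KA_j^{-1/2}\big(\sup|G|+\sup|G'|\big). \tag{A6}$$

The same order holds for $\theta_L-\theta_R$ when $A_L\ne A_R$.

*Double integrals.* Consider

$$\mathcal I_{lk}=g^2\iint_{t'\in I_l,\ t\in I_k,\ t'<t}e^{i\nu[\theta_j(t)-\theta_{j'}(t')]}\,G(t',t)\,dt'dt.$$

Write $G=G(t_l,t_k)+G_1(t',t)\cos\Omega t'+G_2(t)\cos\Omega t$, with smooth $G_1$ and $G_2$. Each cosine, multiplied by its own exponential, is a total derivative divided by an amplitude. We integrate these terms by parts. Every resulting term that still oscillates is $O(mA^{-3/2})$ by Eq. (A6).

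The only other resulting terms come from the boundary $t'=t$, when $l=k$ and $A_j=A_{j'}$. They equal $(i\nu g^2/A_j)\int[G_1(t,t)+G_2(t)]dt$.

For the constant part of $G$, reflection about $t_k$ preserves both phases. The triangle $t'<t$ therefore carries half the integral over the square. Up to $O(mA^{-3/2})$, we find

$$\begin{aligned}\mathcal I_{lk}&=z^{j'}_{l,-\nu}z^j_{k\nu}\,G(t_l,t_k)\qquad(l<k),\\ \mathcal I_{kk}&=\tfrac12z^{j'}_{k,-\nu}z^j_{k\nu}\,G(t_k,t_k)+\delta_{A_j,A_{j'}}\frac{i\nu g^2}{A_j}\,\mathrm{PV}\!\int_{I_k}\frac{G(t,t)}{\cos\Omega t}dt.\end{aligned} \tag{A7}$$

*Triple integrals.* Consider an integral with three such phases over $r_1<r_2<r_3$, within an interval of length $2T$ and with $r_3\in I_k$. Integrate over $r_1$ and $r_3$ first. By Eq. (A6), the result is a function of $r_2$ of size $O(mTA^{-1})$, with derivative $O(mTA^{-1/2})$.

Where $|\cos\Omega r_2|<A^{-1/4}$, we bound the remaining integral by its absolute value. Elsewhere we use the first-derivative estimate with $\lambda=A^{3/4}$. Both parts are $O(mT^2A^{-5/4})$.

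### 5. Expansion across one half period

We add correctors to the observable, as in the perturbed test function method [20]. Let $u=u_k$, and let $t_+$ be the right end of $I_k$. Define

$$\mathcal O_1(r)=i\int_{I_k\cap[r,t_+]}[V(t),O]\,dt,\qquad\mathcal O_{n+1}(r)=i\int_r^{t_+}[V(t),\mathcal O_n(t)]\,dt.$$

Differentiating $\sum_{n\le3}\langle\!\langle\mathcal O_n(r)\rangle\!\rangle_r$ shows that the change of $\langle O\rangle$ across $I_k$ is exactly

$$\sum_{n=1}^3\langle\!\langle\mathcal O_n(u)\rangle\!\rangle_u+\int_u^{t_+}\langle\!\langle i[V(r),\mathcal O_3(r)]\rangle\!\rangle_r\,dr. \tag{A8}$$

The terms containing $\mathcal O_3$ are $O(mT^3A^{-5/4})$ by part 4. The same identity, stopped at $\mathcal O_1$ and applied to an arbitrary interval, gives

$$|\langle O\rangle_t-\langle O\rangle_{t'}|\le KmT^2A^{-1/2}\qquad\text{for }|t-t'|\le2T. \tag{A9}$$

To evaluate the terms $n=1,2$, note that

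$$U(u,0)F^j_\nu(t)U^\dagger(u,0)=e^{-i\vartheta S^2}X_j(t)\sigma^j_\nu\,e^{i\vartheta S^2}\,\exp\Big[2i\nu\int_u^tB(r)dr\Big].$$

Up to scalar phases, every integrand therefore has the form treated in the Lemma. The term $n=1$ is negligible, and so is the part of $n=2$ with equal signs. The part with opposite signs is $-\sum\mathcal I_{lk}$, summed over $j$, $j'$, $\nu$ and the half periods $I_l\subset[u,t_+]$.

For $l=k$, Eq. (A7) involves only equal times, and $U$ drops out. The first term gives the kick in Eq. (9). In the second, the contributions with $j\ne j'$ cancel in the sum over $\nu$, because $F^L$ and $F^R$ commute at equal times. For $j=j'$, the Jacobi identity gives

$$\sum_\nu\nu\,[F^j_{-\nu},[F^j_\nu,O]]=-[X_j^2\sigma_z^j,O].$$

This is the dispersive term.

The terms $l<k$ form $\mu_k$. By the Lemma, each is negligible or is a sum of terms $e^{-Q_T(t_k-t_l)}\langle Yw\rangle_u$. Here $Y$ is the product of $f_{l,-\nu}$ and $[f_{k\nu},O]$ in either order, with each factor conjugated by a phase $e^{i\vartheta S^2}$.

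These phases do not change $\|f\psi\|$ or $\|[f,O]\psi\|$, since both operators shift $S$ by a fixed amount. The Cauchy-Schwarz inequality and Eq. (8) now give Eq. (10), with $\eta_T$ in place of $\eta$.

We have thus obtained Eq. (9) with an error $O(mT^3A^{-5/4})$, apart from negligible terms. It remains to bound $m$.

### 6. Photon moments

Apply the expansion to $v=[1+\min(\hat N,M)]^p$, with $M=\lceil A^{1/40}\rceil$. Put $y(t)=\sup_{r\le t}\langle v\rangle_r$.

The commutator $[X_j,v]$ vanishes for $\hat N>M+1$, and its matrix elements are of order $v/\sqrt{\hat N+1}$. A product $Y$ of this commutator with $n-1$ further quadratures therefore obeys

$$\|v^{-1/2}Yv^{-1/2}\|\le\begin{cases}K,&n\le2,\\KM,&n\le4.\end{cases} \tag{A10}$$

A bath monomial $P$ commutes with $v$, and for every $n$,

$$P^\dagger P\le A^{1/20}+A^{-(n-1)/20}(P^\dagger P)^n.$$

With the moment bounds of part 1 and $1\le v\le(M+1)^p$, this gives $\|v^{1/2}P\tilde\psi\|^2\le KA^{1/20}\langle v\rangle$. Consequently $m\le KA^{1/20}y$ for $O=v$.

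The kick, dispersive and memory terms involve only $n=2$ and no bath monomials. By Eq. (A10) and the boundedness of $\eta_T$, they are at most $K\langle v\rangle_u/A$. The error per half period is at most $KA^{-21/20}y$. Summing, and using Eq. (A9) at both ends, we find

$$y(t)\le y(0)+o(1)\,y(t)+\frac KA\int_0^ty(r)\,dr.$$

Gronwall's inequality gives $y\le K_p$.

Since $p$ is arbitrary, the probability of $\hat N>M$ is negligible. By the Cauchy-Schwarz inequality and Eq. (A1), so is its contribution to any moment of $\hat N$. All photon moments are therefore bounded, and $m\le K$ for every admissible $O$.

Equation (A9) now completes part (a) of Proposition 1. Part (b) follows because $T^3A^{-5/4}=o(A^{-1})$ and $\eta_T\to\eta$. ∎

### 7. Finite temperature

In the Glauber-Sudarshan representation, a thermal bath is a vacuum bath with $B(t)$ shifted by a real, smooth, stationary Gaussian process. We include the average over this process in all norms and expectations. The shift leaves Eq. (A1) unchanged, and it has bounded moments together with its derivatives. In part 5 it only multiplies $w$ by a random phase. Proposition 1 and Theorems 2 and 3 therefore hold at any fixed bath temperature, with the same $\eta$.
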